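\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Shift}{Shift}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\initial}{in}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}
\title{Boundary ranks, shifting and graded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a simplicial complex, $I_\Delta$ its Stanley--Reisner ideal, $\Delta^e$ its exterior algebraic shifted complex and $\Delta^c$ any of its combinatorial shifted complexes. Murai and Hibi showed that (i) $\beta_{i,i+j}(I_{\Delta^e})\le\beta_{i,i+j}(I_{\Delta^c})$ over an infinite field, and (ii) $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^c})$ over any field. We derive both results from Hochster's formula by elementary linear algebra, comparing ranks of boundary maps instead of homology groups. The same method also gives (iii) $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^e})$ over an infinite field.
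\end{abstract}
\maketitle

\section*{Introduction}

For background on shifting, and for the questions it raises in commutative algebra, the reader may consult the surveys of Herzog \cite{H} and Kalai \cite{K}.

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$ with its standard grading. The graded Betti numbers of a homogeneous ideal $I\subset S$ are $\beta_{i,j}(I)=\dim_K\Tor_i^S(K,I)_j$. Let $\Delta$ be a simplicial complex on $[n]=\{1,\ldots,n\}$, and let $\Delta^s$, $\Delta^e$ and $\Delta^c$ be the results of symmetric, exterior and combinatorial shifting. A conjecture recorded in \cite{MH} predicts that
\[
\beta_{i,i+j}(I_\Delta)\le\beta_{i,i+j}(I_{\Delta^s})\le
\beta_{i,i+j}(I_{\Delta^e})\le\beta_{i,i+j}(I_{\Delta^c}).
\]
Aramova, Herzog and Hibi \cite{AHH3} obtained the first inequality in characteristic $0$. Our aim is to give simple proofs of the following two theorems of Murai and Hibi \cite[Theorems 2.10 and 3.4]{MH}.

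\medskip\noindent
{\bf Theorem \ref{ec}.} {\em If $K$ is infinite, then $\beta_{i,i+j}(I_{\Delta^e})\le\beta_{i,i+j}(I_{\Delta^c})$ for every $\Delta$, every choice of $\Delta^c$, and all $i,j$.}

\medskip\noindent
{\bf Theorem \ref{dc}.} {\em Over any field, $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^c})$ for every $\Delta$, every choice of $\Delta^c$, and all $i,j$.}

\medskip
The proof of the first theorem in \cite{MH} compares the generic initial ideals of all the intermediate complexes between $\Delta$ and $\Delta^c$; Murai \cite{M} extended this comparison to arbitrary initial ideals. It then uses the fact that exterior shifting fixes shifted complexes, and the formula of \cite{AHH2} for the Betti numbers of squarefree stable ideals. The proof of the second theorem in \cite{MH} uses the same comparison, the invariance of homology under exterior shifting, and two Mayer--Vietoris sequences. Mermin and Murai \cite[Theorem 4.8]{MM} found a shorter proof of the second theorem by Gr\"obner degeneration in $S$.

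None of these tools is needed here. By Hochster's formula, a Betti number is a constant determined by the $f$-vector minus a sum of ranks of boundary maps, and these sums of ranks are easy to compare. The first theorem reduces to the nonvanishing of one determinant, and the second to solving the equation $\partial x=0$. Beyond the definitions, the two proofs quote only Hochster's formula and the existence of the generic initial ideal. We keep three ideas from \cite{MH}: the substitution in Lemma \ref{minor}, the counting of sets according to their largest element, and the grouping of terms in Lemma \ref{step}.

The same ranks give a further consequence of the conjecture, for which we know no earlier proof.

\medskip\noindent
{\bf Theorem \ref{de}.} {\em If $K$ is infinite, then $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^e})$ for every $\Delta$ and all $i,j$.}

\medskip\noindent
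The comparison of $\Delta^s$ with $\Delta^e$ is not addressed.

Section 1 fixes notation and makes the reduction to ranks. Theorems \ref{ec} and \ref{dc} are proved in Sections 2 and 3, independently of each other. Section 4 contains Theorem \ref{de} and is not used in the earlier sections.

\section{Shifting and boundary ranks}

Simplicial complexes on $[n]$ are assumed to contain all singletons. We write $F_d(\Delta)$ for the set of faces of $\Delta$ with $d$ elements and $N_d(\Delta)$ for the set of nonfaces with $d$ elements. The numbers $|F_d(\Delta)|$ make up the $f$-vector $f(\Delta)$. For $W\subset[n]$, the faces contained in $W$ form the complex $\Delta_W$. We call $\Delta$ \emph{shifted} if replacing an element of a face by a larger element outside that face always gives a face.

Let $V$ be a $K$-vector space with basis $e_1,\ldots,e_n$ and let $E=\bigwedge V$. For $\sigma=\{k_1<\cdots<k_d\}$ put $e_\sigma=e_{k_1}\wedge\cdots\wedge e_{k_d}$. The ideals $I_\Delta\subset S$ and $J_\Delta\subset E$ are generated by the monomials $\prod_{k\in\sigma}x_k$ and $e_\sigma$, respectively, with $\sigma\notin\Delta$.

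For $p<q$, the complex $\Gamma=\Shift_{pq}(\Delta)$ of Erd\H{o}s, Ko and Rado \cite{EKR} agrees with $\Delta$ on sets containing both or neither of $p,q$. For $\tau\subset[n]\setminus\{p,q\}$ it satisfies
\begin{equation}\label{shift}
\begin{aligned}
\tau\cup\{p\}\in\Gamma&\iff\tau\cup\{p\}\in\Delta\ \text{ and }\ \tau\cup\{q\}\in\Delta,\\
\tau\cup\{q\}\in\Gamma&\iff\tau\cup\{p\}\in\Delta\ \text{ or }\ \tau\cup\{q\}\in\Delta.
\end{aligned}
\end{equation}
In particular $f(\Gamma)=f(\Delta)$. Any shifted complex reached from $\Delta$ by finitely many such steps is a \emph{combinatorial shifted complex} $\Delta^c$.

For distinct sets of the same size, $e_\sigma<_{\rev}e_\tau$ means that the largest element of their symmetric difference lies in $\sigma$. If $K$ is infinite, then the initial ideal $\initial_{<_{\rev}}(\varphi(J_\Delta))$ is the same for all $\varphi$ in some nonempty Zariski open set $U\subset\GL(V)$ \cite[Theorem 1.6]{AHH1}. The \emph{exterior algebraic shifted complex} $\Delta^e$ is defined by setting $J_{\Delta^e}$ equal to this ideal. Counting dimensions gives $f(\Delta^e)=f(\Delta)$.

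Let $\partial\colon E\to E$ be the simplicial boundary map. It is determined by $\partial1=0$ and $\partial(e_k\wedge b)=b-e_k\wedge\partial b$, and it satisfies $\partial^2=0$. Let $C_d(\Delta)$ be the span of the $e_\sigma$ with $\sigma\in F_d(\Delta)$, so that the homology of $\partial$ at $C_d(\Delta)$ is $\tilde H_{d-1}(\Delta;K)$. From now on $1\le d\le w\le n$. We set
\[
R_{d,w}(\Delta)=\sum_{W\subset[n],\ |W|=w}\dim_K\partial C_d(\Delta_W).
\]

\begin{Lemma}\label{reduce}
If $f(\Delta)=f(\Gamma)$ and $R_{d,w}(\Delta)\ge R_{d,w}(\Gamma)$ for all $d,w$, then $\beta_{i,i+j}(I_\Delta)\le\beta_{i,i+j}(I_\Gamma)$ for all $i,j$.
\end{Lemma}

\begin{proof}
Put $w=i+j$. We may assume $j\ge2$ and $w\le n$, since otherwise both Betti numbers vanish. Hochster's formula \cite[Theorem 5.5.1]{BH} is the first equality in
\begin{align*}
\beta_{i,w}(I_\Delta)&=\sum_{|W|=w}\dim_K\tilde H_{j-2}(\Delta_W;K)\\
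&=\binom{n-j+1}{i+1}|F_{j-1}(\Delta)|-R_{j-1,w}(\Delta)-R_{j,w}(\Delta),
\end{align*}
and the second is the rank--nullity theorem. The claim follows.
\end{proof}

\section{Betti numbers of $I_{\Delta^e}$ and $I_{\Delta^c}$}

In this section $K$ is infinite. Fix $d$ and $w$, and give each $d$-subset of $[n]$ the weight
\[
\omega(\sigma)=\binom{\max\sigma-d}{w-d}.
\]
This is the number of $w$-sets $W\supset\sigma$ with $\max W=\max\sigma$. It is a nondecreasing function of $\max\sigma$. The first lemma rests on a cone argument familiar from \cite{BK}.

\begin{Lemma}\label{weight}
One has $R_{d,w}(\Delta)\ge\sum_{\sigma\in F_d(\Delta)}\omega(\sigma)$, with equality if $\Delta$ is shifted.
\end{Lemma}

\begin{proof}
Fix $W$ and let $m=\max W$. The boundaries $\partial e_\sigma$ with $m\in\sigma\in F_d(\Delta_W)$ are linearly independent, because the only term of $\partial e_\sigma$ not involving $m$ is $\pm e_{\sigma\setminus\{m\}}$. If $\Delta$ is shifted, they also span $\partial C_d(\Delta_W)$. Indeed, for $m\notin\sigma\in F_d(\Delta_W)$, the relation $\partial^2e_{\sigma\cup\{m\}}=0$ expresses $\partial e_\sigma$ through the boundaries of the faces $(\sigma\setminus\{k\})\cup\{m\}$, $k\in\sigma$. Now sum over $W$.
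\end{proof}

For $\varphi\in\End(V)$, let $M_\Delta(\varphi)$ be the matrix whose rows are the coordinate vectors of $\varphi(e_\sigma)$, $\sigma\in N_d(\Delta)$. Its columns are indexed by all $d$-subsets of $[n]$, listed in decreasing order for $<_{\rev}$. For a set $B$ of $|N_d(\Delta)|$ columns, let $D_{\Delta,B}(\varphi)$ be the corresponding maximal minor. It is a polynomial in the entries of $\varphi$.

\begin{Lemma}\label{minor}
Let $\Gamma=\Shift_{pq}(\Delta)$. If the polynomial $D_{\Gamma,B}$ is nonzero, then so is $D_{\Delta,B}$.
\end{Lemma}

\begin{proof}
Obtain $\varphi_t$ from $\varphi$ by adding $t\varphi(e_p)$ to $\varphi(e_q)$. This changes row $\sigma$ only if $q\in\sigma$ and $p\notin\sigma$. In that case it adds $\pm t\varphi(e_{\sigma'})$, where $\sigma'=(\sigma\setminus\{q\})\cup\{p\}$. If $\sigma'\in N_d(\Delta)$, this is an elementary row operation and does not affect the minor. Suppose there are $s$ other changed rows. By \eqref{shift}, replacing $\sigma$ by $\sigma'$ for these $s$ rows turns $N_d(\Delta)$ into $N_d(\Gamma)$. Hence
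\[
D_{\Delta,B}(\varphi_t)=\pm t^sD_{\Gamma,B}(\varphi)+(\text{terms of lower degree in }t).\qedhere
\]
\end{proof}

\begin{Theorem}\label{ec}
If $K$ is infinite, then $\beta_{i,i+j}(I_{\Delta^e})\le\beta_{i,i+j}(I_{\Delta^c})$ for every $\Delta$, every choice of $\Delta^c$, and all $i,j$.
\end{Theorem}

\begin{proof}
Take $B=N_d(\Delta^c)$. Then $D_{\Delta^c,B}(\mathrm{id})=\pm1$, so repeated use of Lemma \ref{minor} shows that $D_{\Delta,B}\neq0$. Choose $\varphi\in U$ with $D_{\Delta,B}(\varphi)\ne0$.

The rows of $M_\Delta(\varphi)$ span $\varphi(J_\Delta)_d$, so the pivot columns of its echelon form are indexed by $N_d(\Delta^e)$. The columns in $B$ are linearly independent and equal in number to the pivot columns. Therefore the $k$th pivot column comes no later than the $k$th column of $B$, for every $k$. Since $\omega$ is nondecreasing along the columns, the total weight of $N_d(\Delta^e)$ is at most that of $N_d(\Delta^c)$. Passing to complements and using Lemma \ref{weight}, we get
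\[
R_{d,w}(\Delta^e)\ge\sum_{\sigma\in F_d(\Delta^e)}\omega(\sigma)
\ge\sum_{\sigma\in F_d(\Delta^c)}\omega(\sigma)=R_{d,w}(\Delta^c).
\]
Lemma \ref{reduce} completes the proof.
\end{proof}

\section{Betti numbers of $I_\Delta$ and $I_{\Delta^c}$}

In this section $K$ is any field.

\begin{Lemma}\label{step}
If $\Gamma=\Shift_{pq}(\Delta)$, then $R_{d,w}(\Delta)\ge R_{d,w}(\Gamma)$.
\end{Lemma}

\begin{proof}
Let $z(\Delta_W)$ be the dimension of the space of cycles in $C_d(\Delta_W)$. Since $f(\Delta)=f(\Gamma)$, the claim is that $\sum_{|W|=w}z(\Delta_W)\le\sum_{|W|=w}z(\Gamma_W)$. For $X\subset[n]\setminus\{p,q\}$ we have $\Delta_X=\Gamma_X$, so it suffices to prove, for each such $X$, that
\begin{align}
z(\Delta_{X\cup\{p\}})+z(\Delta_{X\cup\{q\}})&\le z(\Gamma_{X\cup\{p\}})+z(\Gamma_{X\cup\{q\}}),\label{one}\\
z(\Delta_{X\cup\{p,q\}})&\le z(\Gamma_{X\cup\{p,q\}}).\label{two}
\end{align}
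Let $A,P,Q,G$ be spanned by the $e_\tau$, $\tau\subset X$, for which $\tau$, $\tau\cup\{p\}$, $\tau\cup\{q\}$, $\tau\cup\{p,q\}$, respectively, belongs to $F_d(\Delta)$. By \eqref{shift}, the corresponding spaces for $\Gamma$ are $A$, $P\cap Q$, $P+Q$, $G$. Write $A(Y)=\{a\in A:\partial a\in Y\}$.

A chain $a+e_p\wedge b$, with $a\in A$ and $b\in P$, is a cycle exactly when $b=-\partial a$. Thus $z(\Delta_{X\cup\{p\}})=\dim A(P)$, and likewise for the other three terms of \eqref{one}. So \eqref{one} follows from
\[
A(P)\cap A(Q)=A(P\cap Q),\qquad A(P)+A(Q)\subset A(P+Q).
\]

A chain $a+e_p\wedge b+e_q\wedge c+e_p\wedge e_q\wedge g$, with $(a,b,c,g)\in A\times P\times Q\times G$, has boundary
\[
(\partial a+b+c)-e_p\wedge(\partial b+g)+e_q\wedge(g-\partial c)+e_p\wedge e_q\wedge\partial g.
\]
It is a cycle exactly when $c=-\partial a-b$ and $g=-\partial b$. The cycles therefore correspond to the pairs $(a,b)\in A\times P$ with $\partial a+b\in Q$ and $\partial b\in G$. The projection $(a,b)\mapsto a$ takes values in $A(P+Q)$, and computing its kernel gives
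\[
z(\Delta_{X\cup\{p,q\}})\le\dim A(P+Q)+\dim\{b\in P\cap Q:\partial b\in G\}.
\]
Equality holds if $P\subset Q$, since $(a,0)$ is then such a pair for every $a\in A(P+Q)$. Hence equality holds for $\Gamma$. The right-hand side is the same for $\Delta$ and $\Gamma$, which proves \eqref{two}.
\end{proof}

Applying Lemmas \ref{step} and \ref{reduce} to each step from $\Delta$ to $\Delta^c$, we obtain

\begin{Theorem}\label{dc}
Over any field, $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^c})$ for every $\Delta$, every choice of $\Delta^c$, and all $i,j$.
\end{Theorem}

Let $\Delta^{\lex}$ be the lexsegment complex with $f$-vector $f(\Delta)$. By \cite[Theorem 4.4]{AHH2}, its graded Betti numbers are at least those of every shifted complex with this $f$-vector. As in \cite{MH}, this yields

\begin{Corollary}
Over any field, $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^{\lex}})$ for all $i,j$.
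\end{Corollary}

\section{Betti numbers of $I_\Delta$ and $I_{\Delta^e}$}

Let $K$ be infinite, and fix $d$ and $w$. We shall realize $R_{d,w}(\Delta)$ as the rank of a single Koszul differential written in generic coordinates. This differential is dual to that of a Cartan complex \cite{AHH1} on $n-w+1$ linear forms. Bounds for Cartan homology in the spirit of Lemma \ref{lower} appear in \cite{NRV,KK}, and the basis in Lemma \ref{koszul} is that of Chung--Yao interpolation \cite{CY}. The point is that this number of linear forms recovers the Betti numbers over $S$ in degree $w$.

Let $T=K[y_w,\ldots,y_n]$. Define a linear map $\lambda\colon V\to T_1$ by $\lambda(e_k)=y_k$ for $k\ge w$ and $\lambda(e_k)=0$ for $k<w$. Let $\delta$ be the $T$-linear map on $E\otimes T$ given, for $a_1,\ldots,a_r\in V$, by
\[
\delta(a_1\wedge\cdots\wedge a_r\otimes1)=\sum_{s=1}^r(-1)^{s-1}a_1\wedge\cdots\wedge\widehat{a_s}\wedge\cdots\wedge a_r\otimes\lambda(a_s).
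\]
Give $E$ the bilinear form for which the $e_\sigma$ are orthonormal. For $\varphi\in U$, let $v_1,\ldots,v_n\in V$ be the basis dual to $\varphi(e_1),\ldots,\varphi(e_n)$, and put $\ell_k=\lambda(v_k)$. We choose $\varphi$ so that any $n-w+1$ of the forms $\ell_k$ are linearly independent; this is a nonempty open condition. Write $v_\sigma=\bigwedge_{k\in\sigma}v_k$, in increasing order of $k$, and $\ell_\sigma=\prod_{k\in\sigma}\ell_k$. The span $L$ of the $v_\sigma$ with $\sigma\in F_d(\Delta)$ is the orthogonal complement of $\varphi(J_\Delta)_d$ in $\bigwedge^dV$.

\begin{Lemma}\label{koszul}
One has $R_{d,w}(\Delta)=\dim_K\delta(L\otimes T_{w-d})$.
\end{Lemma}

\begin{proof}
For each $w$-set $W$, the $n-w$ forms $\ell_k$, $k\notin W$, have a common zero $\xi_W\ne0$ in $K^{n-w+1}$. No $\ell_k$ with $k\in W$ vanishes at $\xi_W$. Fix $\sigma$ with $|\sigma|\le w$. For $w$-sets $W,W'\supset\sigma$, we then have $\ell_{W\setminus\sigma}(\xi_{W'})\ne0$ if and only if $W=W'$. So the products $\ell_{W\setminus\sigma}$, $W\supset\sigma$, are linearly independent. Their number is $\binom{n-|\sigma|}{w-|\sigma|}=\dim T_{w-|\sigma|}$, so they form a basis of $T_{w-|\sigma|}$.

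Define
\[
\iota\colon\bigoplus_{|W|=w}\ \bigoplus_{r} C_r(\Delta_W)\longrightarrow E\otimes T
\]
by sending $e_\sigma$ in the summand $W$ to $v_\sigma\otimes\ell_{W\setminus\sigma}$. By the first paragraph, $\iota$ is injective and maps $\bigoplus_WC_d(\Delta_W)$ onto $L\otimes T_{w-d}$. Moreover $\iota\partial=\delta\iota$, because $\ell_k\ell_{W\setminus\sigma}=\ell_{W\setminus(\sigma\setminus\{k\})}$ for $k\in\sigma$. The lemma follows.
\end{proof}

\begin{Lemma}\label{lower}
One has $\dim_K\delta(L\otimes T_{w-d})\ge\sum_{\tau\in F_d(\Delta^e)}\omega(\tau)$.
\end{Lemma}

\begin{proof}
Order the monomials of $E$ by $<_{\rev}$. The least monomial of an element of $L$ cannot be the greatest monomial of an element of $\varphi(J_\Delta)_d$, since the pairing of the two elements would have exactly one nonzero term. So it is $e_\tau$ for some $\tau\in F_d(\Delta^e)$. As $\dim L=|F_d(\Delta^e)|$, every such $e_\tau$ is the least monomial of some $c_\tau\in L$.

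Let $\tau\in F_d(\Delta^e)$ and $m=\max\tau$. If $m<w$, then $\omega(\tau)=0$. If $m\ge w$, then there are exactly $\omega(\tau)$ monomials $u$ of degree $w-d$ in $y_w,\ldots,y_m$. It suffices to show that the elements $\delta(c_\tau\otimes u)$, over all these pairs $(\tau,u)$, are linearly independent.

Define the leading term of an element of $\bigwedge^{d-1}V\otimes T$ by taking first the greatest monomial of $T$, in the lexicographic order with $y_n>\cdots>y_w$, and then the least monomial of its coefficient in $E$. Since $c_\tau$ involves only $e_1,\ldots,e_m$, the leading term of $\delta(c_\tau\otimes u)$ is a nonzero multiple of $e_{\tau\setminus\{m\}}\otimes y_mu$. This term determines $m$, as the largest index of a variable in $y_mu$, and hence it determines $\tau$ and $u$. The leading terms are thus distinct, which proves independence.
\end{proof}

\begin{Theorem}\label{de}
If $K$ is infinite, then $\beta_{i,i+j}(I_{\Delta})\le\beta_{i,i+j}(I_{\Delta^e})$ for every $\Delta$ and all $i,j$.
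\end{Theorem}

\begin{proof}
The complex $\Delta^e$ is shifted \cite[Proposition 1.7]{AHH1}. Lemmas \ref{koszul}, \ref{lower} and \ref{weight} therefore give
\[
R_{d,w}(\Delta)\ge\sum_{\tau\in F_d(\Delta^e)}\omega(\tau)=R_{d,w}(\Delta^e),
\]
and Lemma \ref{reduce} applies.
\end{proof}

\end{document}
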